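\documentclass[pre,onecolumn,nofootinbib,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Conformal invariance of $O(N)$ vector models to all orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special conformal Ward identity of the non-perturbative renormalization group was recently verified for the Wilson-Fisher fixed point at $N=\infty$. We extend this result to all orders in $1/N$, and to the fixed points of $O(N)$ models with any number of vector fields and no assumed symmetry among them. The proof covers $2<d<4$, including $d=3$, apart from the multicritical dimensions $8/3,5/2,\dots$. With several fields the usual criterion for conformal invariance is inconclusive, because the $N=\infty$ theory contains currents of broken symmetries whose dimension is exactly $d-1$. We show that such a current cannot keep this dimension, however high the order at which its symmetry is broken. The argument needs only two positive coefficients, which we compute, and covariance under rotations of the flavors.
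\end{abstract}

\maketitle

\section{Introduction}

A fixed point of the renormalization group (RG) is scale invariant by construction, but much of what is known about critical points relies on the larger conformal group. In two dimensions the larger symmetry follows from unitarity and a discrete spectrum \cite{Polchinski88}, and without unitarity it can fail \cite{Riva}. For $2<d<4$ one usually argues model by model.

The standard argument identifies the possible obstruction as a virial current, an invariant vector operator of dimension exactly $d-1$ that is not a total derivative. Derkachov \emph{et al.} \cite{DKSV} used it for the massless correlation functions of $O(N)$ and Gross-Neveu models, where symmetry excludes every candidate. Refs.~\cite{DTW,DPTW} formulated it in the non-perturbative renormalization group (NPRG), in which the Ward identities (WI) are modified by an infrared regulator. The algebra of these identities is studied in \cite{Rosten,Sonoda17}, and their fate in the derivative expansion in \cite{Ibanez}.

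Explicit verifications of the modified WI at large $N$ have been limited to the leading order. Cabrera, De Polsi, Ran\c{c}on and Wschebor \cite{CDRW} proved it for the Wilson-Fisher fixed point at $N=\infty$, and Pagani and Sonoda constructed the energy-momentum tensor in this limit for scalar and four-fermion theories \cite{PS1,PS2}. The proofs of \cite{CDRW} use $\eta=0$, and the $1/N$ expansion is left open there.

A further difficulty appears with several vector fields $\vec\varphi_1,\dots,\vec\varphi_m$. At $N=\infty$ the fixed points then form continuous families \cite{Chai}, and the currents $\vec\varphi_i\cdot\partial_\mu\vec\varphi_j-\vec\varphi_j\cdot\partial_\mu\vec\varphi_i$ have dimension $d-1$ even when the flavor rotations are broken. They can be excluded by symmetry only if the fixed point has enough of it (see App.~C of \cite{RRSvR}). Nor does a first-order anomalous dimension settle the matter, since a flavor symmetry may survive for many orders before it is broken. At weak coupling in four dimensions the analogous problem is solved by the local RG and its gradient formula \cite{Osborn,JO,FGS}. Very recent work treats gradient flow to all orders there and near other critical dimensions, including weakly coupled sextic theories near $d=3$ \cite{Reehorst1,Reehorst2,BPS}. We know of no corresponding result for the $1/N$ expansion at fixed $d$.

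In this work we prove that the fixed points of these models satisfy the modified special conformal WI to all orders in $1/N$. We assume no flavor symmetry and no nondegeneracy of the fixed point. We also do not assume renormalizability, since every object is constructed from the flow equation. From earlier work we take the eigenvalue criterion of \cite{DTW} and the idea of position-dependent couplings of \cite{Osborn}. The gradient formula is replaced by an argument on the weights of the flavor group.

Section~\ref{sec:WI} sets up the WI. Section~\ref{sec:largeN} describes the fixed points at $N=\infty$ and states the result. Section~\ref{sec:proof} reduces it to a finite-dimensional equation, which is solved in Sec.~\ref{sec:weights}. We conclude in Sec.~\ref{sec:summary}. The calculations are collected in the appendices.

\section{The renormalization group and the regularized Ward identities}\label{sec:WI}

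We consider fields $\varphi_i^a$, with $a=1,\dots,N$ and a flavor index $i=1,\dots,m$. Only $O(N)$ is imposed. We keep $m$ fixed and write $\ve=1/N$. For noninteger $d$, integrals are defined by the usual continuation.

The regulator is $R_k(q^2)=k^2r(q^2/k^2)$, the same for all fields. It is nonnegative, positive at $q=0$, smooth, and rapidly decreasing together with its derivatives. The propagators of the rapid and slow modes are
\begin{equation}
C(q)=\frac1{q^2+R_k},\qquad M_0(q)=\frac1{q^2}-C(q).
\end{equation}
A dot denotes $\partial_t=k\partial_k$.

For a linear variation $\delta\varphi=X\varphi$, the modified WI of the effective action is \cite{DTW,CDRW}
\begin{equation}\label{WIGamma}
\frac{\delta\Gamma_k}{\delta\phi}\cdot X\phi={\rm Tr}\big[R_kX(\Gamma_k^{(2)}+R_k)^{-1}\big].
\end{equation}
Field-independent terms are dropped throughout. The generators of interest are
\begin{equation}
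D=x\cdot\partial+\Delta,\qquad K_\mu=x^2\partial_\mu-2x_\mu\,x\cdot\partial-2x_\mu\Delta,\qquad \Delta=\tfrac{d-2}2+\gamma .
\end{equation}
Here $\gamma$ is a real $m\times m$ matrix. We allow it an antisymmetric part, so that flows which are stationary up to a flavor rotation are included. For $X=D$, Eq.~\eqref{WIGamma} is the fixed-point condition of the NPRG.

It is convenient to undo the Legendre transform and write the generator of connected functions as
\begin{equation}
W_k[J]=\tfrac12J\cdot CJ-Ns[M],\qquad \psi=CJ,\qquad M_{ij}(x,y)=\ve\,\vec\psi_i(x)\cdot\vec\psi_j(y).
\end{equation}
Thus $Ns$ is the Wilson-Polchinski interaction \cite{Polchinski84,Morris}. Let $\Sigma=2\,\delta s/\delta M$, and let $\tr$ run over positions and flavors. As shown in App.~\ref{app:WI}, Eq.~\eqref{WIGamma} is equivalent to $w_X(s)=0$, where
\begin{equation}\label{w}
w_X(s)=\tfrac12\tr(E_XM)+\tr[\Sigma(X-CE_X)M]+\tfrac12\tr(F_X\Sigma)-\tfrac12\tr(\Sigma F_X\Sigma M)+2\ve\,s''[F_X,M].
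\end{equation}
The kernels are $E_X=-\partial^2X-X^T\partial^2$ and $F_X=C(R_kX+X^TR_k)C$. The last term is defined by
\begin{equation}
s''[F,M]=\int\frac{\delta^2s}{\delta M_{ij}(x,x')\,\delta M_{kl}(y,y')}F_{ik}(x,y)M_{jl}(x',y').
\end{equation}
If $\cL_X$ denotes the linearization of $w_X$ at $s$, then for every $s$
\begin{equation}\label{algebra}
w_{[X,X']}=\cL_{X'}w_X-\cL_Xw_{X'} .
\end{equation}

For a conformal generator with $\gamma=0$ one has $E_X=0$ and $F_X=XC+CX^T=-(XM_0+M_0X^T)$. In terms of $Y=M-M_0$ this gives
\begin{equation}\label{w0}
w_X(s)=\tr(\Sigma XY)-\tfrac12\tr(\Sigma F_X\Sigma M)+2\ve\,s''[F_X,M],\qquad F_D=\dot C .
\end{equation}
We expand all functionals in powers of $Y$ and call the coefficient of $Y^n$ the $n$-pair vertex. Order by order in $\ve$, this is equivalent to the expansion in monomials Wick ordered with the slow propagator \cite{Wieczerkowski}.

A functional is \emph{regular} if its vertices are smooth in the momenta, with polynomially bounded derivatives. This expresses the locality of the regularized theory. Each loop in Eq.~\eqref{w} contains $F_X$ or $M_0$. Both decrease rapidly, and $M_0$ is integrable for $d>2$. Hence $w_X$ preserves regularity, and each of its vertices is a finite sum of convergent integrals.

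\section{The large-$N$ limit of vector models}\label{sec:largeN}

\subsection{Fixed points at $N=\infty$}

At $N=\infty$ the effective action of these models is the kinetic term plus a functional of the local products $\vec\phi_i(x)\cdot\vec\phi_j(x)$ \cite{DM,CDRW}. We expand it around a stationary point of the potential. We need only the following consequence of this form: the leading term $s_0$ has no one-pair vertex, and its two-pair vertex depends on $Y$ only through the symmetric matrix $\chi(x)=Y(x,x)$. We call such an $s_0$ \emph{of contact type}.

From now on
\begin{equation}\label{dims}
2<d<4,\qquad d\neq2+2/n\quad(n=3,4,\dots).
\end{equation}
Let $V$ be a subspace of the real symmetric $m\times m$ matrices, and let $P$ be the orthogonal projector onto it. In $d=3$ let $h$ be a symmetric cubic form on $V^\perp$. In other dimensions set $h=0$. The pairs $g=(P,h)$ form a manifold $\cM$ on which $O(m)$ acts. We write $Q\cdot g$ for the action of an antisymmetric matrix $Q$.

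Take auxiliary symmetric matrices $\sigma(x)$ and $r(x)$, the latter in $V^\perp$. With $T=\sigma(1+C\sigma)^{-1}$, define
\begin{align}
\mathcal A&=\tfrac12\tr(TY)+\tfrac12\tr[(T-\sigma)M_0]+\tfrac12\tr[\log(1+C\sigma)-C\sigma],\label{A}\\
s_0(g)&=\mathop{\rm ext}_{\sigma,r}\Big\{\mathcal A-\int_x\big[\tfrac12\tr(\sigma r)-h(r,r,r)\big]\Big\}.\label{s0}
\end{align}
The quadratic part of $s_0$ is $\frac14\int_p\chi\cdot P\chi/b(p)$, where
\begin{equation}\label{b}
b(p)=\int_qC(q+p)\,[C(q)+2M_0(q)]>0,\qquad \dot b=2\int_q\dot C(q+p)M_0(q).
\end{equation}
Both $b$ and $1/b$ are regular. Hence $s_0$ is regular, and its vertices are polynomials in $g$.

Appendix~\ref{app:s0} shows that $s_0(g)$ obeys all conformal WI at $\ve=0$, $\gamma=0$. It also shows that every regular solution of contact type of the dilatation WI is one of the $s_0(g)$. For $m=1$, the choice $P=1$ is the case treated in \cite{CDRW}. The choice $P=0$ is the Gaussian point, which extends in $d=3$ to the tricritical line \cite{BMB}.

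\subsection{The linearized flow}

Let $\cL_0$ be the linearization of $w_D$ at $s_0(g)$, with $\ve=0$ and $\gamma=0$. An integrated operator of dimension $\delta$ has eigenvalue $\delta-d$. We write $ds_0(v)$ for the derivative of $s_0$ along a tangent vector $v$ of $\cM$.

For a vector functional $u_\mu$, consider the flavor-antisymmetric part of its one-pair vertex, to first order in momentum. It has the form $-\ve\int_x\psi\cdot Q\,\partial_\mu\psi$, and we set $\ell(u_\mu)=Q$. The normalization is such that $\ell(w_{x_\mu Q}(s_0))=Q$.

Appendix~\ref{app:spectrum} proves three facts about regular, translation-invariant functionals.

(i) The scalar kernel of $\cL_0$ consists of the functionals $ds_0(v)+w_B(s_0)$, with $B$ a symmetric matrix. Every scalar is uniquely of the form $\cL_0u+ds_0(v)+w_B(s_0)$, where $u$ is normalized by the vanishing of its marginal Taylor coefficients.

(ii) On vectors, $\ell(\cL_0+1)=0$, and $\cL_0+1$ is bijective on $\ker\ell$.

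(iii) These inversions commute with $O(m)$ and preserve polynomial dependence on $g$.

\subsection{Statement and outline of the proof}

By a \emph{fixed point} we mean a pair of formal series $s_*=s_0+O(\ve)$ and $\gamma_*=O(\ve)$ that solve $w_D(s_*)=0$. The coefficients of $s_*$ are regular and invariant under translations and rotations, and $s_0$ is of contact type. As usual, we normalize the fields so that the one-pair vertex has no $q^2$ term.

\medskip
\noindent\textbf{Main result.} \emph{Let $d$ satisfy Eq.~\eqref{dims} and let $m$ be arbitrary. For every fixed point there is an antisymmetric matrix $Q=O(\ve)$ that generates an exact symmetry, $w_Q(s_*)=0$, such that}
\begin{equation}\label{main}
w_D(s_*)=0,\qquad w_{K_\mu}(s_*)=0\qquad\text{\emph{for }}\gamma=\gamma_*+\tfrac12Q,
\end{equation}
\emph{to all orders in $1/N$.}
\medskip

The dilatation WI determines $\gamma$ only up to the generator of an exact symmetry, so the shift by $Q$ merely fixes this ambiguity. If $s_*$ has no continuous flavor symmetry, then $Q=0$.

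The proof has three steps. We first show that all fixed points lie on a finite-dimensional family $s(g)$. We then let $g$ depend linearly on position and find that $w_{K_\mu}$ is a flavor current whose generator $Q$ obeys an algebraic equation. Finally we show that this equation forces $Q\cdot g=0$.

\section{Functional proof}\label{sec:proof}

\subsection{Reduction to the marginal couplings}

There are series $s(g)=s_0(g)+O(\ve)$, a symmetric matrix $\gamma(g)=O(\ve)$ and a vector field $\beta(g)=O(\ve)$ on $\cM$ such that
\begin{equation}\label{slow}
w_D(s(g))=ds(\beta),\qquad \gamma=\gamma(g).
\end{equation}
Indeed, at order $\ve^n$ this equation prescribes $\cL_0s_n+w_{\gamma_n}(s_0)-ds_0(\beta_n)$ in terms of lower orders, and (i) solves it. By (iii), all coefficients are covariant polynomials in $g$. Covariance gives
\begin{equation}\label{cov}
w_Q(s(g))=-ds(Q\cdot g)
\end{equation}
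for constant antisymmetric $Q$.

Now take a fixed point, and let $\Omega$ be the antisymmetric part of $\gamma_*$. We claim that there is a formal curve $g(\ve)$ in $\cM$ with
\begin{equation}\label{onshell}
s_*=s(g),\qquad \gamma_*=\gamma(g)+\Omega,\qquad \beta(g)=\Omega\cdot g .
\end{equation}
These relations hold at order $\ve^0$. Suppose that they hold up to errors $\ve^nu$, $\ve^nB$ and $\ve^nv$, respectively, where $B$ is symmetric. Equations~\eqref{slow} and \eqref{cov} turn the order $\ve^n$ of $w_D(s_*)=0$ into
\begin{equation}
\cL_0u+w_B(s_0)+ds_0(v)=0 .
\end{equation}
By (i), $B=0$, $v=0$ and $u=ds_0(v')+w_{B'}(s_0)$. The normalization of the fields gives $B'=0$. Shifting $g$ by $\ve^nv'$ removes $u$, and affects the other two relations only at higher order. This proves the claim. Conversely, every solution of $\beta(g)=\Omega\cdot g$ with $\Omega=O(\ve)$ gives a fixed point.

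\subsection{Position-dependent couplings}

Let $\cL$ be the linearization of $w_D$ at $s(g)$, with $\gamma=\gamma(g)$. Let $\mathcal T_\nu=\cL_{\partial_\nu}$ generate translations. For a constant matrix $B$,
\begin{equation}\label{T}
\mathcal T_\nu(\cL+1)=\cL\,\mathcal T_\nu,\qquad \mathcal T_\nu w_{x_\mu B}=-\delta_{\mu\nu}w_B,
\end{equation}
as follows from Eq.~\eqref{algebra} and its linearization.

We now construct the response $\cO_\mu(v)$ to the change $g\to g+x_\mu v$. It is a one-form on $\cM$, required to satisfy
\begin{equation}\label{TO}
\mathcal T_\nu\cO_\mu=-\delta_{\mu\nu}\,ds,\qquad \ell(\cO_\mu)=0 .
\end{equation}
Given such a one-form, define the integrated flavor currents
\begin{equation}\label{j}
j_\mu(Q)=w_{x_\mu Q}(s)+\cO_\mu(Q\cdot g).
\end{equation}
By Eqs.~\eqref{cov}, \eqref{T} and \eqref{TO} they are translation invariant, and $\ell(j_\mu(Q))=Q+O(\ve)$.

We claim that $\cO_\mu$, and a one-form $\varrho$ with values in the antisymmetric matrices, can be chosen so that
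\begin{equation}\label{local}
(\cL+1)\cO_\mu-\pounds_\beta\cO_\mu+w_{x_\mu d\gamma}(s)=j_\mu(\varrho).
\end{equation}
Here $\pounds_\beta$ is the Lie derivative on $\cM$. The form $\varrho$ is the analogue of the mixing between gradients of couplings and currents in the local RG \cite{Osborn,JO}.

To prove the claim, start from any covariant solution of Eq.~\eqref{TO}. One is obtained by inserting in each vertex of $ds$ the mean position of its fields. Applying $\mathcal T_\nu$ to the left side of Eq.~\eqref{local} gives
\begin{equation}
-\delta_{\mu\nu}\,d\,[w_D(s)-ds(\beta)]=0,
\end{equation}
so that side is translation invariant. We may still add to $\cO_\mu$ any translation-invariant vector in $\ker\ell$. At each order in $\ve$, applying $\ell$ to Eq.~\eqref{local} determines the new coefficient of $\varrho$, and (ii) then determines the addition. By (iii), $\varrho$ is a covariant polynomial in $g$ at each order.

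\subsection{The only possible obstruction}

Return to a fixed point \eqref{onshell}, and let $\cL_*=\cL+\cL_\Omega$ be its linearized flow. From $[D,x_\mu Q]=x_\mu Q+x_\mu[\gamma_*,Q]$ and Eq.~\eqref{algebra},
\begin{equation}\label{step1}
(\cL_*+1)w_{x_\mu Q}=w_{x_\mu[Q,\gamma_*]} .
\end{equation}

In Eq.~\eqref{local}, split $\beta$ into the rotation field $\Omega\cdot g$ and the remainder $\beta-\Omega\cdot g$. By covariance, the Lie derivative along the rotation is $-\cL_\Omega$. The remainder vanishes at the fixed point, and its derivative along $Q\cdot g$ is
\begin{equation}
Q\cdot\beta-\Omega\cdot(Q\cdot g)=[Q,\Omega]\cdot g .
\end{equation}
Since also $d\gamma(Q\cdot g)=[Q,\gamma(g)]$, we obtain
\begin{equation}\label{step2}
(\cL_*+1)\cO_\mu(Q\cdot g)=\cO_\mu([Q,\Omega]\cdot g)-w_{x_\mu[Q,\gamma(g)]}+j_\mu(\varrho(Q\cdot g)).
\end{equation}
Adding Eqs.~\eqref{step1} and \eqref{step2} gives the exact anomalous dimension matrix $\mathcal G$ of the currents:
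\begin{equation}\label{G}
(\cL_*+1)j_\mu(Q)=j_\mu(\mathcal G(Q)),\qquad \mathcal G(Q)=[Q,\Omega]+\varrho(Q\cdot g).
\end{equation}

Consider now $w_{K_\mu}(s_*)$, with $\gamma=\gamma_*$. The commutator $[K_\mu,\partial_\nu]$ is a combination of $D$ and a rotation, so $w_{K_\mu}$ is translation invariant. From $[D,K_\mu]=K_\mu$ we get $(\cL_*+1)w_{K_\mu}=0$, which is the criterion of \cite{DTW}.

Choose $Q$ so that $u_\mu=w_{K_\mu}-j_\mu(Q)$ lies in $\ker\ell$. Then $Q=O(\ve)$, because $s_0$ is conformal, and
\begin{equation}
(\cL_*+1)u_\mu=-j_\mu(\mathcal G(Q)).
\end{equation}
Suppose that $u_\mu$ or $\mathcal G(Q)$ is nonzero, and take the lowest order at which this happens. Applying $\ell$ shows that $\mathcal G(Q)$ vanishes at that order, and (ii) then shows that $u_\mu$ does too. Therefore
\begin{equation}\label{obstruction}
w_{K_\mu}(s_*)=j_\mu(Q),\qquad \mathcal G(Q)=0 .
\end{equation}

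In the next section we prove that
\begin{equation}\label{key}
\mathcal G(Q)=0\quad\Longrightarrow\quad Q\cdot g=0 .
\end{equation}
This gives the main result. Indeed, Eq.~\eqref{cov} then yields $w_Q(s_*)=0$, and Eq.~\eqref{j} yields $j_\mu(Q)=w_{x_\mu Q}$. Hence $w_{K_\mu-x_\mu Q}=0$ and $w_{D+Q/2}=0$, which is Eq.~\eqref{main}.

\section{The obstruction weight by weight}\label{sec:weights}

\subsection{Leading terms of the current mixing}

Let $\langle\,,\rangle$ be the Euclidean scalar product of tensors. For any antisymmetric $Q'$, Apps.~\ref{app:quartic} and \ref{app:sextic} give
\begin{equation}\label{rho}
\langle Q',\varrho(\delta P,\delta h)\rangle=\frac{\kappa\ve}2\langle Q'\cdot P,\delta P\rangle+\frac{\ve^2}{32\pi^4}\langle Q'\cdot h,\delta h\rangle+\ve^2\big[a_1(P,h;\delta P)+a_2(P;\delta h)\big]+O(\ve^3),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa=\frac{2(4-d)\,\Gamma(d-2)}{d\,\Gamma(d/2)\,\Gamma(2-d/2)\,\Gamma(d/2-1)^2}>0 .
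\end{equation}
The terms $a_1$, $a_2$ and all higher coefficients are $O(m)$-invariant polynomials, linear in $Q'$ and in the tangent vector. We shall not need their values. It matters only that $a_2$ does not contain $h$.

A comparison of norms is not enough to deduce Eq.~\eqref{key}. The vector $Q\cdot g$ can be of arbitrarily high order in $\ve$, and the uncomputed terms carry only one explicit factor of it. We shall find a second small factor in the conservation of flavor charge.

\subsection{Absence of cancellations}

A real antisymmetric matrix with entries in $\mathbb R[[\ve]]$ can be brought to the standard form, with $2\times2$ antisymmetric blocks and zeros, by an orthogonal matrix with entries in $\mathbb R[[\ve]]$. This is the one-variable case of the real diagonalization theorem of \cite{PR}, whose hypothesis on the discriminant is then automatic. By covariance we may thus assume $Q=\sum_n\ve^nQ_n$, with all $Q_n$ in the standard Cartan subalgebra.

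Expand $P$ and $h$ in orthonormal complex bases of weight vectors. Their components $g_c$ obey
\begin{equation}
(Q\cdot g)_c=i\lambda_c(Q)\,g_c,
\end{equation}
where the $\lambda_c$ are finitely many real linear forms. Set $n_c=1$ for the components of $P$ and $n_c=2$ for those of $h$. Write $\val f$ for the lowest power of $\ve$ in a series $f$, with $\val0=\infty$. Assume that $Q\cdot g\ne0$. Then
\begin{equation}\label{nstar}
n_*=\min_c\,\big[n_c+\val\lambda_c(Q)+2\val g_c\big]
\end{equation}
is finite.

We test $\mathcal G(Q)=0$ against the $\ve$-independent matrix $Q'=\sum_{n\le n_0}\theta^nQ_n$. Here $n_0$ exceeds all the finite values of $\val\lambda_c(Q)$, and $\theta>0$ is a small real number. Whenever $\lambda_c(Q)\neq0$, the number $\lambda_c(Q')$ is then nonzero and has the sign of the leading coefficient of $\lambda_c(Q)$. Since $Q'$ commutes with $Q$, we have $\langle Q',[Q,\Omega]\rangle=0$. It follows that
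\begin{equation}\label{test}
\langle Q',\varrho(Q\cdot g)\rangle=0 .
\end{equation}

The first two terms of Eq.~\eqref{rho} contribute
\begin{equation}\label{positive}
\sum_c\kappa_c\,\ve^{n_c}\lambda_c(Q')\lambda_c(Q)\,|g_c|^2,\qquad \kappa_c>0 .
\end{equation}
Every nonzero term of this sum has a positive leading coefficient. The sum therefore starts exactly at order $\ve^{n_*}$.

Every other contribution is a multiple of a monomial
\begin{equation}
\ve^n\lambda_{c_1}(Q)\,g_{c_1}g_{c_2}\cdots g_{c_l},
\end{equation}
in which $g_{c_1}$ comes from the tangent vector. The polynomials are invariant and $Q'$ has weight zero, so $\lambda_{c_1}+\dots+\lambda_{c_l}=0$. If the monomial is nonzero, some other factor, say $g_{c_2}$, must therefore satisfy $\val\lambda_{c_2}(Q)\le\val\lambda_{c_1}(Q)$. The order of the monomial is then at least
\begin{equation}
n+\sum_{i=1,2}\tfrac12\big[\val\lambda_{c_i}(Q)+2\val g_{c_i}\big]\ \ge\ n_*+n-\tfrac12(n_{c_1}+n_{c_2}).
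\end{equation}
For $n\ge3$ this exceeds $n_*$. For $n=2$ it does so as well, because $n_{c_1}=1$ in $a_1$ and $n_{c_2}=1$ in $a_2$.

Nothing can cancel the leading term of Eq.~\eqref{positive}, in contradiction with Eq.~\eqref{test}. This proves Eq.~\eqref{key}, and with it the main result.

\subsection{Special cases and checks}

Let $e_\alpha$ be an orthonormal basis of $V$. Appendix~\ref{app:quartic} also gives
\begin{equation}\label{gamma1}
\gamma=\kappa\ve\sum_\alpha e_\alpha e_\alpha+O(\ve^2).
\end{equation}

For $P=1$ there are no marginal couplings and $\beta=0$. The fixed point then exists to all orders, and the excluded dimensions play no role. It is thus conformal for every $2<d<4$. For $m=1$ this is the Wilson-Fisher fixed point, and Eq.~\eqref{gamma1} gives the known value $\eta=2\kappa/N$, equal to $8/(3\pi^2N)$ in $d=3$ \cite{MZ}. For general $m$ it is the chiral $O(m)\times O(N)$ fixed point, with the known $\eta=(m+1)\kappa/N$ \cite{PRV}.

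For $\Omega=0$, Eqs.~\eqref{G} and \eqref{rho} give the quadratic form of the current anomalous dimensions as $\kappa|Q\cdot P|^2/(2N)$ at first order. This is the structure expected from multiplet recombination \cite{BBR}. For two decoupled Wilson-Fisher models, $V$ consists of the diagonal $2\times2$ matrices and $|Q\cdot P|^2=4|Q|^2$. The current then has dimension $d-1+\eta$, as a product of two independent fields must.

\section{Summary and outlook}\label{sec:summary}

We have shown that scale invariance implies conformal invariance to all orders in $1/N$ for $O(N)$ vector models with contact interactions, in the presence of an infrared regulator. The result extends that of \cite{CDRW} to nonzero anomalous dimensions and to any number of flavors. It also covers tricritical fixed points in $d=3$, and flows that are stationary only up to a flavor rotation, for which the four-dimensional counterpart is Ref.~\cite{FGS}.

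The limits of the statement should be kept in mind. It is an identity between formal series in $1/N$, valid for every Wick-ordered vertex, and it does not address convergence at finite $N$. Beyond leading order we have not resummed these vertices into those of a uniform background. Fixed points with singular vertices are not covered. In the dimensions $2+2/n$ with $n\ge3$ there are marginal couplings of higher degree, whose contribution to $\varrho$ we have not computed.

The argument of Sec.~\ref{sec:weights} uses little about the model: compactness of the flavor group, polynomial covariance, and positivity of the first mixing coefficients. It would be natural to try it on large-$N$ theories with fermions or gauge fields.

\appendix

\section{Ward identities of the Wilson action}\label{app:WI}

In terms of $Z=e^{W_k}$ and $\delta=\delta/\delta J$, Eq.~\eqref{WIGamma} reads $\hat XZ=0$ with
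\begin{equation}
\hat X=(J-R_k\delta)\cdot X\delta .
\end{equation}
The operators $J-R_k\delta$ and $\delta$ obey canonical commutation relations. Hence $[\hat X,\hat X']$ is the operator associated with $[X,X']$.

Put $Z=e^{J\cdot CJ/2}e^{-S}$ with $S=Ns$. Acting on $e^{-S}$, the operator $\hat X$ becomes $(-\partial^2\psi-R_kC\delta_\psi)\cdot X(\psi+C\delta_\psi)$. Using $C(-\partial^2+R_k)=1$,
\begin{equation}
e^S\hat Xe^{-S}=\tfrac12\psi\cdot E_X\psi+S'\cdot(X-CE_X)\psi-\tfrac12S'\cdot F_XS'+\tfrac12{\rm Tr}\,F_XS'' .
\end{equation}
The chain rule gives $S'=\Sigma\psi$ and ${\rm Tr}\,F_XS''=N\tr(F_X\Sigma)+4s''[F_X,M]$. The right side is thus $Nw_X$, with $w_X$ given by Eq.~\eqref{w}.

Varying $S$ in $\hat X'e^{-S}=Nw_{X'}e^{-S}$ gives, for any functional $u$,
\begin{equation}
\hat X'(ue^{-S})=(Nw_{X'}u-\cL_{X'}u)\,e^{-S}.
\end{equation}
Taking $u=Nw_X$ and antisymmetrizing in $X,X'$ proves Eq.~\eqref{algebra}. Each vertex of that identity is a polynomial in $1/N$. It therefore holds with $M$ treated as an unconstrained symmetric kernel.

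\section{The solutions at $N=\infty$}\label{app:s0}

\subsection{Conformal invariance}

Let $X$ be a conformal generator with $\gamma=0$. Then $\delta\sigma=\sigma X+X^T\sigma$ is again multiplication by a function, transforming with dimension $2$.

Under $\delta\sigma$ combined with $\delta C=-F_X$, the kernel $T$ varies by $TX+X^TT$. The last term of Eq.~\eqref{A} is a sum of convergent loops and is invariant. Under $\delta\sigma$ alone, therefore, $T$ varies by $TX+X^TT-TF_XT$, and the last term of Eq.~\eqref{A} by $\frac12\tr[F_X(T-\sigma)]$. Using $F_X=-(XM_0+M_0X^T)$, we find
\begin{equation}
\delta\mathcal A=\tr(TXY)-\tfrac12\tr(TF_XTM).
\end{equation}

At the extremum in Eq.~\eqref{s0} we have $\Sigma=T$ and $\delta\mathcal A/\delta\sigma=r/2$. Comparing with Eq.~\eqref{w0} and integrating by parts,
\begin{equation}
w_X(s_0)=\tfrac12\int_x\tr(\delta\sigma\,r)=\tfrac12\int_x\tr(\sigma\,\delta r)=3\int_xh(r,r,\delta r).
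\end{equation}
Here $\delta r$ is the conformal variation of a field of dimension $d-2$, and the last step uses stationarity in $r$. The result is a total derivative in $d=3$, and $h=0$ otherwise. Hence $w_X(s_0)=0$.

For position-dependent $g$ and $X=D$, the same calculation leaves $-\int_x(x\cdot\partial g)\,\delta s_0/\delta g$. The derivative of Eq.~\eqref{s0} under $g\to g+x_\mu v$ is therefore annihilated by $\cL_0+1$. It is the leading term of $\cO_\mu(v)$, and $\varrho=O(\ve)$.

\subsection{Classification}

Let a regular solution have two-pair vertex $\frac14\chi\cdot U(p)\chi$. Equation~\eqref{w0} gives
\begin{equation}
(p\cdot\partial_p+d-4)U=\dot b\,U^2,\qquad \dot b=(d-4-p\cdot\partial_p)b .
\end{equation}
At $p=0$ this says that $P=b(0)U(0)$ is a symmetric projector. The function $P/b$ solves the same equation, so $Z=U-P/b$ obeys a linear one:
\begin{equation}
p\cdot\partial_pZ=(4-d)(Z-PZ-ZP)+o(1)Z\qquad(p\to0).
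\end{equation}
A nonzero solution cannot vanish faster than $|p|^{4-d+o(1)}$. Regularity and rotation invariance give $Z=O(p^2)$, and $4-d<2$. Hence $Z=0$.

Next compare the solution with $s_0(P,h)$. The lowest vertex in which they differ has $n\ge3$ pairs, and it is annihilated by the part of $\cL_0$ that preserves $n$. By App.~\ref{app:spectrum}, the only possibility is a change of $h$ in $d=3$. Once $h$ is adjusted, the two functionals agree.

\section{Spectrum of the linearized flow}\label{app:spectrum}

From Eq.~\eqref{w0},
\begin{equation}
\cL_0u=\tr(\Sigma_uDY)-\tr(\Sigma_u\dot C\Sigma_0M),
\end{equation}
where $\Sigma_u=2\,\delta u/\delta M$ and $\Sigma_0=P\chi/b+O(Y^2)$. This operator never lowers the number of pairs. On an $n$-pair vertex $f$, the part that preserves this number is
\begin{equation}
\Big[\mathcal E+n(d-2)-d+\sum_{j=1}^n\mathcal U_j\Big]f .
\end{equation}
Here $\mathcal E$ is the Euler operator in all momenta. The operator $\mathcal U_j$ acts on the $j$th pair, of momenta $q,q'$ and total momentum $p$, by
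\begin{equation}
(\mathcal Uf)(q,q')=-\frac P{b(p)}\int_l\big[\dot C(l)M_0(p-l)+M_0(l)\dot C(p-l)\big]f(l,p-l).
\end{equation}

In each pair, introduce the projector $(\pi f)(q,q')=Pf(p/2,p/2)$. It commutes with $\mathcal E$, and $\mathcal U=\pi\mathcal U$. On the range of $\pi$ we have $\mathcal U=-\dot b/b$, and
\begin{equation}
(\mathcal E+d-2-\dot b/b)\,b^{-1}=b^{-1}(\mathcal E+2).
\end{equation}
Order the components of a functional first by $n$, and then by the number $a$ of pairs in the range of $\pi$. In this ordering $\cL_0$ is triangular. After extracting $1/b$ from each of those $a$ pairs, its diagonal blocks are
\begin{equation}\label{blocks}
\mathcal E+2a+(n-a)(d-2)-d .
\end{equation}

The equation $(\mathcal E+c)f=f'$ is solved by dividing each Taylor term of $f'$ of degree $j$ by $j+c$, up to some degree larger than $-c$. The remainder $f'_{\rm rem}$ contributes $\int_0^1d\theta\,\theta^{c-1}f'_{\rm rem}(\theta q)$. This preserves regularity. The kernel and the obstruction both consist of the homogeneous polynomials of degree $-c$.

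These polynomials represent products of three kinds of factors, taken modulo total derivatives. They are a field $\sigma\in V$ of dimension $2$, a field $r\in V^\perp$ of dimension $d-2$, and bilinears with $j\ge1$ relative derivatives, of dimension $d-2+j$.

\emph{Scalars of dimension $d$.} Two bilinears with two derivatives already have dimension $2d-2>d$, and $\sigma^2$ has dimension $4>d$. What remains is the kinetic terms, the products $\sigma r$, and $r^{n+1}$ when $d=2+2/n$. Under Eq.~\eqref{dims}, the last case occurs only in $d=3$. These three families are the first nonzero components of $w_B(s_0)$, $ds_0(\delta P)$ and $ds_0(\delta h)$, respectively. All three lie in $\ker\cL_0$, by $[D,B]=0$ and by differentiation of $w_D(s_0)=0$. We can thus solve block by block, removing each obstruction with the corresponding element of the kernel. The marginal Taylor coefficients of the solution are set to zero. This proves (i).

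\emph{Vectors of dimension $d-1$.} A vector needs a derivative. With two bilinears its dimension is at least $2d-3>d-1$, and with a factor $\sigma$ it is at least $3$. Only the flavor-antisymmetric bilinear with one derivative remains, and its coefficient is $\ell$. The range of $\mathcal U$ is flavor symmetric, so $\ell(\cL_0+1)=0$. On $\ker\ell$ every block is invertible. This proves (ii). The identity $\ell(\cL_0+1)=0$ also holds on $\cO_\mu$, whose position-dependent one-pair term is flavor symmetric.

Each vertex is obtained in finitely many steps, in which flavor indices are contracted only with $P$, $h$ and Kronecker symbols. This proves (iii).

\section{The current mixing at order $1/N$}\label{app:quartic}

We shall use the following formula twice. Consider the functional $\int_{x,y}H(x-y)\,t_{jl}(x,y)Y_{jl}(x,y)$, with $H$ rotation invariant and $t=t_0+x_\mu t_1+y_\mu t_1^T$, where $t_0$ is symmetric. Its flavor-antisymmetric kernel is $\frac12(x-y)_\mu H\,(t_1-t_1^T)$. Expanding $Y$ to first order in $x-y$ gives
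\begin{equation}\label{ell}
\ell=(t_1-t_1^T)\,\frac1{2d}\int_zz^2H(z).
\end{equation}

Apply $\ell$ to Eq.~\eqref{local} at order $\ve$. The leading $\cO_\mu$ starts with two pairs, and its two-pair vertex depends only on $\chi$. Its contractions with $s_1$ and $\gamma_1$ therefore produce flavor-symmetric one-pair vertices. The term with $d\gamma$ is flavor symmetric as well. The only contribution comes from $2\ve\,\cO_\mu''[\dot C,M_0+Y]$.

Let $e_\alpha(x)=e_\alpha+x_\mu\delta e_\alpha$, with $\delta e_\alpha=\delta P\,e_\alpha\in V^\perp$. This basis stays orthonormal to first order. With $\chi_\alpha=\tr(e_\alpha\chi)$, the relevant terms of Eq.~\eqref{s0} are
\begin{equation}
\tfrac14\chi_\alpha b^{-1}\chi_\alpha-\tfrac12\tr(\sigma C\sigma Y),\qquad \sigma=e_\alpha\,b^{-1}\chi_\alpha .
\end{equation}
All other cubic terms, including the one with $h$, depend on $Y$ only through $\chi$.

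Contracting the first term with $[\dot C,Y]$ gives the position-space kernel $\dot C\,b^{-1}$. Contracting the two $\sigma$'s of the second term with $[\dot C,M_0]$ gives $C\,\partial_tb^{-1}$, by Eq.~\eqref{b}. In the remaining contractions the uncontracted $Y$ enters through $\chi$. We are thus in the situation of Eq.~\eqref{ell}, with
\begin{equation}
t=e_\alpha(x)e_\alpha(y),\qquad H=\ve\,\partial_t\big[C(z)\,b^{-1}(z)\big].
\end{equation}

In momentum space, $\int_zz^2H=-\ve\int_l\partial_tf$ with $f=\nabla_l^2C(l)/b(l)$. The function $f$ is homogeneous of degree $-d$ in $(l,k)$, so $\partial_tf=-\nabla_l\cdot(lf)$ and the integral is a surface term. At large $l$,
\begin{equation}
\nabla_l^2C\to\frac{2(4-d)}{l^4},\qquad b\to\frac{\Gamma(2-d/2)\,\Gamma(d/2-1)^2}{(4\pi)^{d/2}\,\Gamma(d-2)}\,l^{d-4}.
\end{equation}
The angular factor is $2/[(4\pi)^{d/2}\Gamma(d/2)]$. Hence $\frac1{2d}\int_zz^2H=\kappa\ve$, with $\kappa$ given by Eq.~\eqref{kappa}, and
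\begin{equation}
\varrho=\kappa\ve\sum_\alpha[\delta e_\alpha,e_\alpha]+O(\ve^2).
\end{equation}
Finally,
\begin{equation}
\sum_\alpha\langle Q',[\delta e_\alpha,e_\alpha]\rangle=\sum_\alpha\tr\big(\delta e_\alpha[Q',e_\alpha]\big)=\tfrac12\langle Q'\cdot P,\delta P\rangle ,
\end{equation}
which is the first term of Eq.~\eqref{rho}. For constant $e_\alpha$, the $q^2$ term of the same kernel in Eq.~\eqref{slow} gives Eq.~\eqref{gamma1}.

\section{The sextic couplings in three dimensions}\label{app:sextic}

Set $d=3$. A tangent vector of $\cM$ is the sum of a part linear in $\delta P$ and a change of $h$ at fixed $P$. At order $\ve^2$ the first part goes into $a_1$, so we take $\delta P=0$. Equations~\eqref{slow} and \eqref{local} together describe the flow with coupling $h(x)=h+x_\mu\delta h$, to first order in $\delta h$.

\subsection{Degree in the couplings}

We introduce a counting parameter $\tau$ by the substitutions
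\begin{equation}
Y\to\tau Y,\quad (s,\cO_\mu)\to\tau^2(s,\cO_\mu),\quad (h,\delta h)\to(h,\delta h)/\tau,\quad \ve\to\tau^2\ve,\quad(\gamma,\varrho)\to\tau(\gamma,\varrho).
\end{equation}
After division by $\tau^2$, Eqs.~\eqref{s0}, \eqref{slow} and \eqref{local} are polynomial in $\tau$, vertex by vertex. In Eq.~\eqref{w0}, the only change is that $M$ becomes $M_0+\tau Y$. The blocks \eqref{blocks} do not depend on $\tau$, so the solution is also polynomial in $\tau$. A term of $\varrho$ of order $\ve^n$ and total degree $j$ in $(h,\delta h)$ carries the factor $\tau^{2n-j-1}$.

At $\tau=0$ the flow closes on functionals of $\chi$. It becomes the heat equation
\begin{equation}\label{heat}
\partial_te^{-s/\ve}=\ve\,\frac{\delta}{\delta\chi}\cdot\dot b\,\frac{\delta}{\delta\chi}\,e^{-s/\ve}.
\end{equation}
The covariance $2\ve b$ is diagonal in flavor, so $V$ and $V^\perp$ decouple. By uniqueness of the normalized solution,
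\begin{equation}
s=\tfrac14\chi\cdot P\chi/b+u[r],\qquad r=(1-P)\chi,
\end{equation}
where $u$ is the perturbation series of the vertex $\int_xh(x)r^3$. In particular $\gamma=\varrho=0$ at $\tau=0$, and $P$ does not run.

It follows that $j\le2n-2$. At order $\ve^2$ there are thus only two kinds of terms. Those with $j=1$ make up $a_2$. Those with $j=2$ are found at first order in $\tau$.

\subsection{The term bilinear in $h$ and $\delta h$}

Let $Y^A$ be the flavor-antisymmetric part of $Y$. At $\tau=0$ the equations are even in $Y^A$. At first order in $\tau$, the odd part of the action is $\int_{x,y}\Theta_{jl}(x,y)Y^A_{jl}(x,y)$, with $\Theta$ a functional of $\chi$. It obeys the linearized flow \eqref{heat} with the source $\dot C(x-y)\,\Xi(x,y)$, where
\begin{equation}
\Xi_{jl}(x,y)=-\tfrac12[\Sigma(x)\Sigma(y)]_{jl}+2\ve\frac{\delta^2s}{\delta\chi_{ij}(x)\delta\chi_{il}(y)}
=-2\ve^2e^{s/\ve}\frac{\delta^2e^{-s/\ve}}{\delta\chi_{ij}(x)\delta\chi_{il}(y)} .
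\end{equation}
The terms with $\gamma$ and with the running of $P$ are even at this order. The running of $h$ does not affect the components used below. It is $O(\ve)$, and it acts only on components that do not depend on $h$: those of order $\ve^0$ with at most two $\chi$'s, and the one of order $\ve$ without $\chi$.

Derivatives with respect to $\chi$ commute with the heat operator, so $\Xi$ solves the homogeneous linearized flow. Therefore $\Theta=C(x-y)\,\Xi$ solves the equation with the source, as long as this product is defined.

To obtain the order $\ve^2$ at $\chi=0$, we need $\Theta$ at orders $\ve^0$ and $\ve$, with one or two factors of $\chi$. In these components, the terms of $\Xi$ proportional to $\delta(x-y)$ drop out because $Y^A(x,x)=0$. The others are no more singular than $b(x-y)\sim|x-y|^{-2}$. Since $Y^A$ vanishes linearly, the product with $C$ converges. These components have no resonance in Eq.~\eqref{blocks}, so they equal $C\Xi$.

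At order $\ve^2$ and $\chi=0$, the right side of the flow is consequently $\dot C\Xi+C\,\partial_t\Xi=\partial_t(C\Xi)$. The desired term of $\varrho$ is $\ell$ applied to it.

Let $e_a$ be an orthonormal basis of $V^\perp$. The second cumulant of the cubic vertex gives, apart from contact terms, the two-point part
\begin{equation}
-36\,\ve\int_{x,y}h_{acd}(x)h_{bcd}(y)\,b(x-y)^2\,r_a(x)r_b(y)
\end{equation}
of $u$. The tadpole gives $\Sigma=\ve\zeta(x)$ at $\chi=0$, with $\zeta\propto k^2h_{acc}(x)e_a$. Hence, for $x\ne y$,
\begin{equation}
\Xi=-\ve^2\Big[\tfrac12\zeta(x)\zeta(y)+144\,h_{acd}(x)h_{bcd}(y)\,e_ae_b\,b(x-y)^2\Big].
\end{equation}

The tadpole term does not contribute to Eq.~\eqref{ell}, because $k^4\int_zz^2C(z)$ is independent of $k$. For the other term, $f=z^2C(z)b(z)^2$ obeys $\partial_tf=\nabla_z\cdot(zf)$. It decreases rapidly at large $z$ and behaves as $z^2(4\pi z)^{-5}$ at small $z$. Thus $\int_z\partial_tf=-(4\pi)^{-4}$, and Eq.~\eqref{ell} gives the contribution
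\begin{equation}
\frac{24\,\ve^2}{(4\pi)^4}\,\delta h_{acd}\,h_{bcd}\,[e_a,e_b]
\end{equation}
to $\varrho$. Since $\delta h_{acd}h_{bcd}\langle Q',[e_a,e_b]\rangle=\frac13\langle Q'\cdot h,\delta h\rangle$, this is the second term of Eq.~\eqref{rho}.

\begin{thebibliography}{99}
\bibitem{Polchinski88} J. Polchinski, Nucl. Phys. B \textbf{303}, 226 (1988).
\bibitem{Riva} V. Riva and J. Cardy, Phys. Lett. B \textbf{622}, 339 (2005).
\bibitem{DKSV} S. E. Derkachov, N. A. Kivel, A. S. Stepanenko, and A. N. Vasil'ev, arXiv:hep-th/9302034.
\bibitem{DTW} B. Delamotte, M. Tissier, and N. Wschebor, Phys. Rev. E \textbf{93}, 012144 (2016).
\bibitem{DPTW} G. De Polsi, M. Tissier, and N. Wschebor, J. Stat. Phys. \textbf{177}, 1089 (2019).
\bibitem{Rosten} O. J. Rosten, Eur. Phys. J. C \textbf{77}, 477 (2017).
\bibitem{Sonoda17} H. Sonoda, Prog. Theor. Exp. Phys. \textbf{2017}, 083B05 (2017).
\bibitem{Ibanez} J. Iba\~nez, M. Tissier, and G. De Polsi, arXiv:2608.25103.
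\bibitem{CDRW} S. Cabrera, G. De Polsi, A. Ran\c{c}on, and N. Wschebor, \emph{Conformal invariance of the large-$N$ limit of the $O(N)$ universality class}, arXiv:2604.24675.
\bibitem{PS1} C. Pagani and H. Sonoda, Phys. Rev. D \textbf{113}, 025012 (2026).
\bibitem{PS2} C. Pagani and H. Sonoda, arXiv:2609.20054.
\bibitem{Chai} N. Chai, E. Rabinovici, R. Sinha, and M. Smolkin, arXiv:2011.06003.
\bibitem{RRSvR} M. Reehorst, S. Rychkov, B. Sirois, and B. C. van Rees, arXiv:2405.19411.
\bibitem{Osborn} H. Osborn, Nucl. Phys. B \textbf{363}, 486 (1991).
\bibitem{JO} I. Jack and H. Osborn, Nucl. Phys. B \textbf{883}, 425 (2014).
\bibitem{FGS} J.-F. Fortin, B. Grinstein, and A. Stergiou, JHEP \textbf{01} (2013) 184.
\bibitem{Reehorst1} M. Reehorst, arXiv:2611.28206.
\bibitem{Reehorst2} M. Reehorst, arXiv:2611.31050.
\bibitem{BPS} L. Benfatto, W. H. Pannell, and A. Stergiou, arXiv:2611.28205.
\bibitem{Polchinski84} J. Polchinski, Nucl. Phys. B \textbf{231}, 269 (1984).
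\bibitem{Morris} T. R. Morris, Int. J. Mod. Phys. A \textbf{9}, 2411 (1994).
\bibitem{Wieczerkowski} C. Wieczerkowski, Commun. Math. Phys. \textbf{120}, 149 (1988).
\bibitem{DM} M. D'Attanasio and T. R. Morris, Phys. Lett. B \textbf{409}, 363 (1997).
\bibitem{BMB} W. A. Bardeen, M. Moshe, and M. Bander, Phys. Rev. Lett. \textbf{52}, 1188 (1984).
\bibitem{PR} A. Parusi\'nski and G. Rond, \emph{Multiparameter perturbation theory of matrices and linear operators}, arXiv:1807.04242.
\bibitem{MZ} M. Moshe and J. Zinn-Justin, Phys. Rep. \textbf{385}, 69 (2003).
\bibitem{PRV} A. Pelissetto, P. Rossi, and E. Vicari, Nucl. Phys. B \textbf{607}, 605 (2001).
\bibitem{BBR} V. Bashmakov, M. Bertolini, and H. Raj, arXiv:1609.09820.
\end{thebibliography}

\end{document}
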